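\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\h}{\widetilde h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Concentration of Information Content by One Metropolis Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the sharp bound of Fradelizi, Madiman and Wang on the moment generating function of the information content of a log-concave random vector, and with it of the sharp varentropy bound. Pr\'ekopa's theorem, on which their argument rests, is replaced by the observation that a Metropolis step cannot improve an optimal coupling.
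\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X^*$ be a random vector in $\R^n$ with independent standard exponential coordinates, and let $f^*$ be its density. Then $-\log f^*(X^*)$ is the sum of the coordinates. It has mean $n$ and variance $n$, and
\begin{equation}\label{eq:exp}
\E\, e^{\beta(-\log f^*(X^*)-n)}=\bigg(\frac{e^{-\beta}}{1-\beta}\bigg)^n,\qquad \beta<1 .
\end{equation}

This example is extremal among random vectors $X$ with a log-concave density $f$. Bobkov and Madiman \cite{BM} proved that $\Var(\log f(X))\le Cn$, and Nguyen \cite{Ngu} and Wang \cite{Wan} obtained the best constant $C=1$. Fradelizi, Madiman and Wang \cite{FMW} then showed that the centered moment generating function of $-\log f(X)$ never exceeds \eqref{eq:exp}. The aim of this note is to give a simpler proof of this last result (Theorem~\ref{thm:main}), which contains the other two.

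The shortest proof we know of is the one in \cite{FMW}. It shows that $\alpha^n\int f^\alpha$ is log-concave in $\alpha$ by applying Pr\'ekopa's theorem \cite{Pre} to the perspective function of $-\log f$. The difficulty lies in the quoted theorem, which is a functional form of the Brunn--Minkowski inequality for convex bodies. Indeed, the sharp variance bound itself implies that inequality (Remark~\ref{rem:bm}). The $L^2$ proofs \cite{Ngu,BGG18} (see also \cite{Che}) rely instead on Bochner's formula and the solvability, at least approximate, of an elliptic equation. Rioul's proof \cite{Rio} relies on transport maps and their Jacobians.

We work with the mean $m(t)$ of $U=-\log f$ under the density proportional to $e^{-U/t}$, and prove directly that
\begin{equation}\label{eq:heat}
m(t)-m(s)\le n(t-s),\qquad 0<s<t .
\end{equation}
This is the integrated form of the heat capacity bound of \cite{Wan}. To prove it, we couple samples at temperatures $s$ and $t$ as closely as possible in mean square, and offer both a small random move in the same direction. The Metropolis rule \cite{Met} preserves both distributions, so the mean square distance cannot decrease. Expanding the square and using the tangent plane inequality for $U$ gives \eqref{eq:heat}. The dimension enters only as the squared length of a vector of signs.

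A reader who grants Pr\'ekopa's theorem will find the key step of \cite{FMW} shorter on the page; the comparison we intend is between complete proofs. Here one computation replaces both the perspective function and the proof of Pr\'ekopa's theorem. It involves no induction on the dimension, no transport map, no determinant and no differential equation. Beyond basic probability, we use only weak compactness of tight families of measures and the first properties of convex functions: they are continuous and have subgradients in the interior of their domain, and are differentiable almost everywhere there \cite{Roc}.

The coupling technique is borrowed. Driving an optimally coupled pair by common noise is a standard way to prove Wasserstein contraction (see, e.g., \cite{BGG12}, and \cite{PS} for couplings of Metropolis chains). That the dimension appears when the two copies run at different speeds is known from Kuwada \cite{Kuw} and Bakry, Gentil and Ledoux \cite{BGL}. Their estimate for the heat semigroup,
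\[
W_2^2(P_a\mu,P_b\nu)\le W_2^2(\mu,\nu)+2n(\sqrt a-\sqrt b)^2,
\]
is the closest precedent, and inequality \eqref{eq:virial} below may be viewed as an infinitesimal form of it. We have not seen elsewhere its derivation from a single Metropolis step, or its application to the information content. None of these results is used in the proof.

\section{The sharp varentropy bound by coupling}
\label{sec:var}

We keep the terminology of \cite{FMW}.

\begin{defn}
A function $f$ on $\R^n$ is \emph{log-concave} if $f=e^{-U}$ for some convex $U:\R^n\to(-\infty,+\infty]$. If $X$ has density $f$, its \emph{information content}, \emph{entropy} and \emph{varentropy} are
\[
\h(X)=-\log f(X),\qquad h(X)=\E\,\h(X),\qquad V(X)=\Var\h(X).
\]
\end{defn}

\begin{thm}[\cite{Ngu,Wan}]\label{thm:var}
If $X$ has a log-concave density on $\R^n$, then $V(X)\le n$.
\end{thm}

Two standard lemmas prepare the proof. The first will allow us to assume that $U$ is finite and Lipschitz.

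\begin{lem}\label{lem:approx}
Let $U:\R^n\to(-\infty,+\infty]$ be convex, with $0<\int e^{-U}<\infty$. Then $U(x)\ge a|x|-b$ for some $a,b>0$, and $U$ is the almost everywhere limit of Lipschitz convex functions $U_k$ obeying the same lower bound.
\end{lem}

\begin{proof}
The convex set $\Omega=\{U<\infty\}$ has positive volume, so we may assume that $0$ is in its interior. The convex set $\{U\le U(0)+1\}$ contains a ball and has finite volume, so it lies in some ball $\{|x|<\rho\}$. Outside this ball, convexity gives $U(x)\ge U(0)+|x|/\rho$. Inside it, a subgradient at $0$ bounds $U$ from below. This proves the first claim.

For $k\ge a$, the function $U_k(x)=\inf_y\{U(y)+k|x-y|\}$ is convex, $k$-Lipschitz and at least $a|x|-b$. If $x$ is interior to $\Omega$, then $U_k(x)=U(x)$ once $k$ exceeds the length of a subgradient at $x$. If $x\notin\overline\Omega$, then $U_k(x)\ge k\operatorname{dist}(x,\Omega)-b\to\infty$. The boundary of $\Omega$ is a null set.
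\end{proof}

Suppose now that $U:\R^n\to\R$ is convex and Lipschitz, with $\int e^{-U}<\infty$. For $t>0$ put
\[
p_t=\frac{e^{-U/t}}{\int e^{-U/t}},\qquad m(t)=\int U p_t .
\]
By Lemma~\ref{lem:approx}, these are well defined and $p_t$ has moments of all orders. Let $Y_t$ have density $p_t$, let $Z$ be uniform on $\{-1,1\}^n$, and let $\xi$ be standard exponential, all three independent. For $\eps>0$, the \emph{Metropolis step} proposes the move $\eps tZ$ and rejects it if it raises $U$ by more than $t\xi$:
\begin{equation}\label{eq:step}
Y_t'=Y_t+\eps t(1-R_t)Z,\qquad
R_t=\mathbf 1\{U(Y_t+\eps tZ)-U(Y_t)>t\xi\}.
\end{equation}

\begin{lem}[\cite{Met}]\label{lem:met}
The vector $Y_t'$ has density $p_t$.
\end{lem}

\begin{proof}
Given $Z$ and $Y_t=x$, the move is accepted with probability $\min\{1,p_t(x+\eps tZ)/p_t(x)\}$. So for bounded measurable $g$,
\[
\E[g(Y_t')-g(Y_t)]=\E\int[g(x+\eps tZ)-g(x)]\min\{p_t(x),p_t(x+\eps tZ)\}\,dx .
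\]
The measure-preserving substitution $(x,Z)\mapsto(x+\eps tZ,-Z)$ changes the sign of the integrand. Hence the right side is zero.
\end{proof}

Everything else in this note follows from the next statement.

\begin{thm}\label{thm:key}
If $U$ is convex and Lipschitz with $\int e^{-U}<\infty$, then $m(t)-m(s)\le n(t-s)$ for $0<s<t$.
\end{thm}

\begin{proof}
Among all pairs $(Y_s,Y_t)$ with marginal densities $p_s$ and $p_t$, choose one minimizing $\E|D|^2$, where $D=Y_t-Y_s$. (The joint laws form a tight, weakly closed set, on which $\E|D|^2$ is finite and lower semicontinuous.) Apply \eqref{eq:step} to both vectors, with the same $(Z,\xi)$ chosen independently of the pair. The new difference is
\[
D'=D+\eps(t-s-S)Z,\qquad\text{where } S=tR_t-sR_s .
\]
By Lemma~\ref{lem:met} and minimality, $\E|D'|^2\ge\E|D|^2$. Since $|Z|^2=n$ and $\E\ip DZ=0$, this reads
\begin{equation}\label{eq:square}
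\frac2\eps\,\E\big[\ip DZ\,S\big]\le n\,\E(t-s-S)^2 .
\end{equation}

We let $\eps\to0$. For $\tau\in\{s,t\}$, the function $U$ is almost surely differentiable at $Y_\tau$, so almost surely
\[
\frac{\E[R_\tau\mid Y_s,Y_t,Z]}{\eps}
=\frac{1-e^{-(U(Y_\tau+\eps\tau Z)-U(Y_\tau))_+/\tau}}{\eps}
\longrightarrow\ip{\nabla U(Y_\tau)}{Z}_+ .
\]
These ratios lie between $0$ and $\sqrt n\operatorname{Lip}(U)$. In particular $\P\{S\ne0\}\to0$, and the right side of \eqref{eq:square} tends to $n(t-s)^2$. On the left side we use dominated convergence, and then average over $Z$ by means of the identity
\[
2\,\E\big[\ip uZ\ip vZ_+\big]=\E\big[\ip uZ\ip vZ\big]=\ip uv,\qquad u,v\in\R^n,
\]
whose first equality comes from the symmetry $Z\mapsto-Z$. The result is
\begin{equation}\label{eq:virial}
t\,\E\ip{D}{\nabla U(Y_t)}-s\,\E\ip{D}{\nabla U(Y_s)}\le n(t-s)^2 .
\end{equation}

Finally, convexity gives
\[
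\ip D{\nabla U(Y_s)}\le U(Y_t)-U(Y_s)\le\ip D{\nabla U(Y_t)},
\]
so the left side of \eqref{eq:virial} is at least $(t-s)(m(t)-m(s))$.
\end{proof}

\begin{rem}
The step lengths are suggested by the case of equality. If $U$ is positively homogeneous of degree one, then $Y_t=tY_1$ has density $p_t$. With steps proportional to $t$, all these vectors accept or reject together, and the relation $Y_t=tY_1$ survives the step.
\end{rem}

We can now recover the statement for which \cite{FMW} invokes Pr\'ekopa's theorem.

\begin{cor}[\cite{FMW}]\label{cor:lc}
If $f$ is log-concave on $\R^n$ and $0<\int f<\infty$, then $G(\alpha)=\alpha^n\int f^\alpha$ is finite and log-concave on $(0,\infty)$.
\end{cor}

\begin{proof}
Write $f=e^{-U}$. If $U$ is Lipschitz, then $(\log G)'(\alpha)=nt-m(t)$ with $t=1/\alpha$. By Theorem~\ref{thm:key}, this is nondecreasing in $t$, hence nonincreasing in $\alpha$. In general, Lemma~\ref{lem:approx} and dominated convergence give $\alpha^n\int e^{-\alpha U_k}\to G(\alpha)<\infty$, and log-concavity passes to pointwise limits.
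\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $f$ be the density of $X$. For $\beta<1$,
\begin{equation}\label{eq:cgf}
\log G(1-\beta)=\log\E\,e^{\beta\h(X)}+n\log(1-\beta).
\end{equation}
The first term on the right is a cumulant generating function that is finite, and therefore smooth, on $(-\infty,1)$. The second derivative of \eqref{eq:cgf} at $0$ is thus $V(X)-n$, and Corollary~\ref{cor:lc} shows that it is nonpositive.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The exponential bounds come from the fact that a concave function lies below its tangents. Put $r(u)=u-\log(1+u)$ for $u>-1$, and $r(u)=+\infty$ for $u\le-1$.

\begin{thm}[\cite{FMW}]\label{thm:main}
If $X$ has a log-concave density on $\R^n$, then for all $\beta<1$,
\[
\E\,e^{\beta(\h(X)-h(X))}\le e^{nr(-\beta)}=\E\,e^{\beta(\h(X^*)-h(X^*))}.
\]
\end{thm}

\begin{proof}
The equality is \eqref{eq:exp}. By \eqref{eq:cgf},
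\begin{equation}\label{eq:gap}
\log\E\,e^{\beta(\h(X)-h(X))}-nr(-\beta)=\log G(1-\beta)+\beta(n-h(X)).
\end{equation}
The right side is concave in $\beta$ by Corollary~\ref{cor:lc}. The left side vanishes at $\beta=0$, as does its derivative. Hence both sides are nonpositive.
\end{proof}

If $U$ is positively homogeneous of degree one up to an additive constant, then $G$ is constant by scaling. In that case \eqref{eq:gap} is affine in $\beta$, hence zero, and equality holds in Theorems~\ref{thm:var} and~\ref{thm:main}.

\begin{cor}[\cite{FMW}]
If $X$ has a log-concave density on $\R^n$, then for all $t>0$,
\[
\P\{\h(X)-h(X)\ge nt\}\le e^{-nr(t)},\qquad
\P\{\h(X)-h(X)\le-nt\}\le e^{-nr(-t)}.
\]
\end{cor}

\begin{proof}
For $u>-1$, the number $\beta=u/(1+u)$ is less than $1$, has the sign of $u$, and satisfies $\beta u-r(-\beta)=r(u)$. Markov's inequality and Theorem~\ref{thm:main} give the first bound on taking $u=t$, and the second for $t<1$ on taking $u=-t$. Letting $t\uparrow1$ shows that the second probability is zero for $t\ge1$.
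\end{proof}

We close by justifying the assertion, made in the introduction, that any proof of these bounds also yields the Brunn--Minkowski inequality for convex bodies.

\begin{rem}\label{rem:bm}
Theorem~\ref{thm:var}, applied to the density $f^\alpha/\int f^\alpha$, says that $(\log G)''(\alpha)\le0$. It is therefore equivalent to Corollary~\ref{cor:lc}. Let $n\ge2$, let $K,L$ be convex bodies with $0$ interior to $K$, and write Minkowski's volume polynomial as
\[
\Vol(\rho K+\theta L)=\sum_{j=0}^n\binom nj v_j\,\rho^{n-j}\theta^j,\qquad\rho,\theta\ge0 .
\]
The function $U(x)=\min\{\rho\ge0:x\in\rho K+L\}$ is convex, with sublevel sets $\rho K+L$. (For a related use of distance functions to link varentropy with intrinsic volumes, see \cite{LMNPT}.) For $f=e^{-U}$ we find
\[
G(\alpha)=\alpha^{n+1}\int_0^\infty e^{-\alpha\rho}\Vol(\rho K+L)\,d\rho
=n!\sum_{j=0}^n v_j\frac{\alpha^j}{j!}.
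\]
Letting $\alpha\to0$ in $GG''\le(G')^2$ gives Minkowski's quadratic inequality $v_0v_2\le v_1^2$. This says exactly that $\theta\mapsto\Vol(K+\theta L)^{1/n}$ has nonpositive second derivative at $0$. Replacing $K$ by a translate of $K+\theta_0L$ gives the same at every $\theta_0\ge0$. So the function is concave, which is the Brunn--Minkowski inequality for convex bodies.
\end{rem}

\end{document}
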